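\documentclass[leqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exm}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\cadlag}{c\`adl\`ag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\oc}[2]{\mathopen{]}#1,#2]}
\newcommand{\co}[2]{[#1,#2\mathclose{[}}

\begin{document}
\title{The Range of the It\^o--F\"ollmer Calculus in Banach Spaces:\\
Semimartingales and Uniform Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
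\maketitle

\begin{abstract}
In this paper, we determine the Banach spaces in which It\^o's calculus
applies to every semimartingale. We prove that real $C^2$ functions of
$E$-valued semimartingales are always semimartingales if and only if $E$ has
an equivalent norm with modulus of convexity of power type $2$. The same
condition characterizes the spaces in which semimartingale paths satisfy the
hypotheses of the It\^o--F\"ollmer calculus, those in which $C^1$ functions of
martingales have quadratic variation, and those on which every real $C^{1,1}$
function is a difference of convex functions. We also show that stability
under real $C^3$ functions already forces superreflexivity.
\end{abstract}

\tableofcontents

\section{Introduction}

Stochastic calculus rests on It\^o's theorem that a $C^2$ function of a
semimartingale is again a semimartingale. F\"ollmer~\cite{Fo} showed that the
underlying formula holds for each individual path having quadratic variation.
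By a theorem of Meyer~\cite[Chapter~VI]{Me}, quadratic variation survives even
a $C^1$ transformation of a semimartingale. Hirai~\cite{H1,H2} extended the
pathwise It\^o formula and the $C^1$-transformation formula to arbitrary
Banach spaces. His results apply to paths with tensor quadratic variation and
finite $2$-variation along a sequence of partitions. As he points out in
\cite[Section~3]{H1}, the classical existence theorems for tensor quadratic
variation cover only Hilbert spaces.

Two questions arise. In which Banach spaces do semimartingales satisfy these
hypotheses? And in the remaining spaces, is it only the method that fails, or
It\^o's theorem itself? We answer both questions for all Banach spaces.

It\^o's formula in infinite dimensions has a long history. For Hilbert spaces,
see Kunita~\cite{Ku} and M\'etivier and Pellaumail~\cite{MP}. In Banach spaces,
the known formulae restrict the process. It is required to have a control
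process in \cite{MP}, and a generalized quadratic variation in Di Girolami and
Russo~\cite{DR}. Brze\'zniak, van Neerven, Veraar, and Weis~\cite{BNVW} treat
Brownian integrals in UMD spaces, assuming in addition that the norm of the
integrand is square integrable in time. For the influence of geometry on
stochastic integrals and covariations, we refer to Pratelli~\cite{Pra} and
Yaroslavtsev~\cite{Ya}.

The closest earlier results come from convex analysis. A function is called
\emph{delta-convex} if it is a difference of two continuous convex functions.
Let us call a Banach space \emph{$2$-convex} if it has an equivalent norm with
modulus of convexity of power type $2$. By Pisier~\cite{Pi}, this is the same
as having martingale cotype $2$. Duda, Vesel\'y, and Zaj\'i\v{c}ek~\cite{DVZ}
characterized $2$-convexity by the delta-convexity of all $C^{1,1}$ mappings
into all Banach spaces. For that purpose it suffices to test quadratic
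mappings. For real functions, quadratic forms do not suffice. Kalton, Konyagin,
and Vesel\'y~\cite{KKV} showed that all of them are delta-convex on UMD spaces
and on $C(K)$. Using an example of Zelen\'y~\cite{Ze}, they also determined the
$L^p$ spaces on which every real $C^{1,1}$ function is delta-convex. We know of
no earlier answer for general spaces.

Our main result, Theorem~\ref{main}, states that each of the following
properties of a Banach space $E$ is equivalent to $2$-convexity:
\begin{itemize}
\item the paths of every $E$-valued semimartingale almost surely satisfy the
hypotheses of the It\^o--F\"ollmer calculus along suitable partitions;
\item $f(X)$ is a semimartingale for every $E$-valued semimartingale $X$ and
every $C^2$ map $f$ into any Banach space;
\item $f(M)$ is a semimartingale for every bounded continuous martingale $M$
and every real $C^2$ function $f$;
\item every bounded continuous martingale $M$ admits partitions along which
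$f(M)$ has quadratic variation for every real $C^1$ function $f$;
\item every real $C^{1,1}$ function on $E$ is delta-convex.
\end{itemize}
Thus the pathwise calculus yields It\^o's theorem in every space where that
theorem is true. In any other space, there is a single bounded martingale,
driven by one Brownian motion, for which the theorem fails for a generic real
$C^2$ function. In particular, it fails in every space of type $2$ that is not
isomorphic to a Hilbert space.

The main difficulty is to produce enough smooth real functions on a space
that may have no smooth bump function, no basis, and very few bilinear forms.
We use the real and imaginary parts of
\[
\beta^{-2}\sum_j \chi_j(x)\,e^{i\beta\ip{x_j^*}{x}},
\]
where the $\chi_j$ are disjointly supported cutoffs depending on finitely many
functionals. Their derivatives may be arbitrarily large, but they drop out of
the $C^2$ norm as $\beta\to\infty$. Rapid oscillation of this kind is familiar
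from Nash~\cite{Na} and Alberti~\cite{Al}. Here it lets the It\^o correction
detect the length of each increment of a martingale.

We now outline the paper. Section~2 fixes the terminology and quotes the
pathwise formulae. Section~3 establishes the positive results in $2$-convex
spaces. In Section~4, we derive a necessary condition for It\^o's theorem to
hold for an individual process (Theorem~\ref{key}). For Brownian integrals, it
shows that square integrability of the integrand is necessary for the formula
for $f(A,M)$, where $A$ has finite variation (Theorem~\ref{indiv}). Section~5
contains the main theorem. In Section~6, we prove that It\^o's theorem fails
in every non-superreflexive space even for $C^r$ functions with $r<4$.
Appendix~A supplies the form of Pisier's renorming theorem that we need.

\section{Settings}

All Banach spaces are real, derivatives are Fr\'echet derivatives, and
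$E\widehat\otimes E$ is the projective tensor product. Paths are indexed by
$[0,1]$ and are regarded as constant afterwards. A partition $\pi$ is a finite
family of intervals $I=\oc{r}{u}$ that partitions $\oc01$. Its mesh is
$|\pi|$, and $\pi(s)$ is the interval containing $s$. For a \cadlag{} path $X$
in $E$, put $\delta X_t(I)=X_{u\wedge t}-X_{r\wedge t}$ and
\[
Q^\pi(X)_t=\sum_{I\in\pi}\nm{\delta X_t(I)}^2,\qquad
[X,X]^\pi_t=\sum_{I\in\pi}\delta X_t(I)\otimes\delta X_t(I).
\]
Observe that
\begin{equation}\label{supQ}
\sup_t Q^\pi(X)_t\le Q^\pi(X)_1+4\sup_t\nm{X_t}^2 .
\end{equation}

\begin{Def}[\cite{H1}]
Let $|\pi_n|\to0$. A \cadlag{} path $X$ has \emph{tensor quadratic variation
along $(\pi_n)$} if $[X,X]^{\pi_n}$ converges pointwise in $E\widehat\otimes E$
to a \cadlag{} path $[X,X]$ of finite variation whose jumps are
$\Delta X_t\otimes\Delta X_t$. It has \emph{finite $2$-variation along
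$(\pi_n)$} if $\sup_nQ^{\pi_n}(X)_1<\infty$.
\end{Def}

\begin{Th}[{Hirai~\cite{H1}, \cite[Corollary~2.5 and Section~5.2]{H2}}]\label{hirai}
Let $|\pi_n|\to0$, and let $X$ have tensor quadratic variation and finite
$2$-variation along $(\pi_n)$.
\begin{enumerate}
\item If $F$ is a Banach space and $f\in C^2(E,F)$, then for every $t$
\begin{multline}\label{ito}
f(X_t)-f(X_0)=\lim_{n\to\infty}\sum_{I=\oc ru\in\pi_n}Df(X_r)\,\delta X_t(I)\\
+\frac12\int_0^tD^2f(X_{s-})\,\dd[X,X]^{\mathrm c}_s
+\sum_{0<s\le t}\{\Delta f(X_s)-Df(X_{s-})\Delta X_s\}.
\end{multline}
The limit exists in norm, and the last two terms have finite variation.
\item If $f\in C^1(E,\R)$, then $f(X)$ has quadratic variation along
$(\pi_n)$, equal to
$\int_0^tDf(X_{s-})^{\otimes2}\dd[X,X]^{\mathrm c}_s+\sum_{s\le t}(\Delta f(X_s))^2$.
\end{enumerate}
\end{Th}

Filtrations satisfy the usual conditions, and each process takes its values in
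a separable subspace. An $E$-valued \emph{semimartingale} is a sum $X=M+A$ of a
\cadlag{} local martingale with $M_0=0$ and an adapted \cadlag{} process of
finite variation. We use the finite-dimensional theory freely; see
Protter~\cite{Pro}. For a real semimartingale $Y$, we write $[Y]$ for its
quadratic variation, with $[Y]_0=0$, and $[Y]^{\mathrm c}$ for the continuous
part of $[Y]$.

A \emph{dyadic martingale} has the form $N_k=N_0+\sum_{j\le k}\varepsilon_ju_j$.
Here $N_0$ is constant, the $\varepsilon_j$ are independent symmetric signs,
and $u_j$ is a function of $\varepsilon_1,\dots,\varepsilon_{j-1}$.

By \cite[Proposition~7]{BCL}, a space is $2$-convex exactly when, for some
equivalent norm and some $c>0$,
\begin{equation}\label{2c}
\nm{x+y}^2+\nm{x-y}^2\ge2\nm x^2+2c\nm y^2,\qquad x,y\in E.
\end{equation}

Finally, we introduce the test functions. Let $\mathcal S(E)$ consist of the
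real functions $g(x_1^*,\dots,x_m^*)$, where $x_j^*\in E^*$ and $g$ is smooth
and bounded together with each of its derivatives. For $r=k+\alpha$ with
$k\in\mathbb N$ and $0\le\alpha<1$, let $\nm f_r$ be
$\sum_{j\le k}\sup_x\nm{D^jf(x)}$, plus the $\alpha$-H\"older constant of
$D^kf$ if $\alpha>0$. The $C^k$ functions with $\nm f_r<\infty$ form a Banach
space, and $\mathcal C^r(E)$ denotes the closure of $\mathcal S(E)$ in it. A
statement holds for \emph{generic} $f\in\mathcal C^r(E)$ if it holds outside a
meagre subset.

\section{Quadratic variations of semimartingales}

In this section, we verify the hypotheses of Theorem~\ref{hirai} for
semimartingales and deduce It\^o's theorem. Throughout, $E$ is $2$-convex. The
assertions do not depend on the choice of an equivalent norm, so we assume
\eqref{2c}.

\begin{Th}\label{qv}
Let $X$ be an $E$-valued semimartingale. Every sequence of partitions with mesh
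tending to zero has a subsequence $(\pi_n)$ along which almost every path of
$X$ has tensor quadratic variation and finite $2$-variation. Moreover,
$[X,X]^{\pi_n}$ converges uniformly on $[0,1]$ almost surely.
\end{Th}

The proof uses the following weak-type form of Pisier's inequality.

\begin{Lem}\label{weak}
Let $(N_k)_{0\le k\le n}$ be an $E$-valued martingale with differences $d_k$,
and let $\eta=\Ex\nm{N_n}$. Let $(H_k)$ take values in the unit ball of $E^*$,
with $(\ip{H_k}{x})_k$ predictable for each $x\in E$. Then, for $\lambda>0$,
\[
\Pb\Bigl(\Bigl(\sum_k\nm{d_k}^2\Bigr)^{1/2}
+\Bigl|\sum_k\ip{H_k}{d_k}\Bigr|>\lambda\Bigr)
\le\eta+\frac{C(\eta+\sqrt\eta)}{\lambda},
\]
where $C$ depends only on $c$.
\end{Lem}

\begin{proof}
Let $\Psi(x)=\nm x^2$ for $\nm x\le2$, and $\Psi(x)=4\nm x-4$ otherwise. This
function is convex and Lipschitz, and $0\le\Psi(x)\le4\nm x$. Denote its
one-sided directional derivative by $\Psi'(x;y)$ and put
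\[
b(x,y)=\Psi(x+y)-\Psi(x)-\Psi'(x;y)\ge0.
\]
If $\nm x,\nm y\le1$, then \eqref{2c} gives $b(x,y)\ge2b(x,y/2)+c\nm y^2/2$.
Iterating this, we get
\begin{equation}\label{breg}
b(x,y)\ge c\nm y^2 .
\end{equation}
Since $s\mapsto b(x,sy)$ is convex on $\R_{\ge0}$ and vanishes at $0$, it
follows that $b(x,y)\ge c(\nm y^2\wedge\nm y)$ for $\nm x\le1$ and all $y$.

Jensen's inequality gives $\Ex\Psi(N_{k-1}+sd_k)\ge\Ex\Psi(N_{k-1})$ for $s>0$.
Hence $\Ex\Psi'(N_{k-1};d_k)\ge0$, and so $\Ex\sum_kb(N_{k-1},d_k)\le4\eta$.
Let $\tau$ be the first $k\ge0$ with $\nm{N_k}>1$, and put
$d_k'=d_k1_{\{k\le\tau\}}$. Then $\Pb(\tau\le n)\le\eta$ and
\[
\Ex\sum_k\nm{d'_k}^2\wedge\nm{d'_k}\le a:=4\eta/c .
\]
Split each $d'_k$ according to whether $\nm{d'_k}\le1$. This gives
$\Ex(\sum\nm{d'_k}^2)^{1/2}\le\sqrt a+a$. Split the real martingale differences
$\ip{H_k}{d'_k}$ in the same way and centre both parts conditionally.
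Estimating the first sum in $L^2$ and the second in $L^1$, we obtain
$\Ex|\sum\ip{H_k}{d'_k}|\le\sqrt a+2a$. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qv}]
We may assume that $E$ is separable. Write $X=M+A$. Steps~1 and~2 assert
convergence in probability, so there we may localize and assume that $M$ is a
martingale. Choose simple random variables $\xi_k\to M_1$ in $L^1$, and put
$M^k_t=\Ex[\xi_k\mid\mathcal F_t]$ and $N^k=M-M^k$. Each $M^k$ is
finite-dimensional. By Lemma~\ref{weak}, \eqref{supQ}, and Doob's inequality,
$\sup_tQ^\pi(N^k)_t\to0$ in probability, uniformly in $\pi$. Applied to small
multiples of $M$, the lemma also shows that the variables $\sup_tQ^\pi(M)_t$
are bounded in probability.

\emph{Step 1: Tensor sums.}
The Cauchy--Schwarz inequality gives
\[
\nm{[M,M]^\pi_t-[M^k,M^k]^\pi_t}
\le Q^\pi(N^k)_t^{1/2}\bigl(2Q^\pi(M)_t^{1/2}+Q^\pi(N^k)_t^{1/2}\bigr).
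\]
For each $k$, the sums $[M^k,M^k]^\pi$ converge uniformly in probability as
$|\pi|\to0$. Therefore so do the sums $[M,M]^\pi$.

\emph{Step 2: A convergent majorant of the scalar sums.}
Take a dense sequence $(e_j)$ in the unit sphere and define
\[
\Phi(x)=\int_{[0,1]^{\mathbb N}}\Bigl\lVert x+\sum_j2^{-j}s_je_j\Bigr\rVert^2\dd s .
\]
This function is convex and Lipschitz on bounded sets. It is differentiable in
each direction $e_j$, so it has a unique subgradient $\Phi'(x)$ at each $x$. By
uniqueness and weak$^*$ compactness, $x\mapsto\ip{\Phi'(x)}{e}$ is continuous
for every $e\in E$. Inequality \eqref{2c} passes to $\Phi$, and the proof of
\eqref{breg} gives $\Phi(x+y)-\Phi(x)-\ip{\Phi'(x)}y\ge c\nm y^2$ for all
$x,y$. Consequently,
\begin{equation}\label{maj}
c\,Q^\pi(M)_1\le\Phi(M_1)-\Phi(0)-S^\pi(M),\qquad
S^\pi(Y):=\sum_{\oc ru\in\pi}\ip{\Phi'(M_r)}{Y_u-Y_r}.
\end{equation}
The variables $S^\pi(M^k)$ are Riemann sums of finite-dimensional stochastic
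integrals with \cadlag{} integrands. They converge in probability as
$|\pi|\to0$. Apply Lemma~\ref{weak} to $N^k$ and a multiple of
$\Phi'(M_r)1_{\{\nm{M_r}\le R\}}$, and then let $R\to\infty$. We find that
$S^\pi(N^k)\to0$ in probability, uniformly in $\pi$. Hence $S^\pi(M)$ converges
in probability as $|\pi|\to0$.

\emph{Step 3: Conclusion.}
Pass to a subsequence $(\pi_n)$ along which both convergences hold almost
surely. By \eqref{maj}, $M$ has finite $2$-variation along it, and hence so
does $X$. For any \cadlag{} path $Y$,
\[
\sum_{I\in\pi_n}\delta Y_t(I)\otimes\delta A_t(I)
=\int_{\oc0t}\delta Y_t(\pi_n(s))\otimes\dd A_s .
\]
For each $s$, the integrand tends to $\Delta Y_s$ uniformly in $t\ge s$. By
dominated convergence, these sums converge uniformly in $t$. Thus
$[X,X]^{\pi_n}$ converges uniformly to a \cadlag{} path $[X,X]$. Its jump at
$t$ is $\lim_n\Delta[X,X]^{\pi_n}_t=\Delta X_t\otimes\Delta X_t$. Finally, for
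fixed $s<t$,
\[
\nm{[X,X]^{\pi_n}_t-[X,X]^{\pi_n}_s}\le Q^{\pi_n}(X)_t-Q^{\pi_n}(X)_s+o(1),
\]
because $\pi_n(s)$ contributes $o(1)$ to both differences by right continuity.
The variation of $[X,X]$ is therefore at most $\sup_nQ^{\pi_n}(X)_1$.
\end{proof}

The next theorem needs no geometric assumption on the target space, because
the stochastic integral is supplied by the pathwise formula.

\begin{Th}\label{stab}
Let $X$ be an $E$-valued semimartingale, $F$ any Banach space, and
$f\in C^2(E,F)$. Then $f(X)$ is an $F$-valued semimartingale.
\end{Th}

\begin{proof}
Take $(\pi_n)$ from Theorem~\ref{qv} and put
\[
R^n_t=f(X_t)-f(X_0)-\sum_{I=\oc ru\in\pi_n}Df(X_r)\,\delta X_t(I).
\]
By Theorem~\ref{hirai}, almost surely $R^n$ converges pointwise to a path $R$
of finite variation.

We check that the convergence is uniform. The map $D^2f$ is uniformly
continuous on the closed convex hull of the path, which is compact. Given
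$\varepsilon>0$, choose $0=s_0<\dots<s_m=1$ such that
$\nm{D^2f-D^2f(X_{s_j})}\le\varepsilon$ on the convex hull of
$X(\co{s_j}{s_{j+1}})$. By Taylor's formula,
\[
\Bigl\lVert R^n_t-R^n_{s_j}
-\tfrac12D^2f(X_{s_j})\bigl([X,X]^{\pi_n}_t-[X,X]^{\pi_n}_{s_j}\bigr)\Bigr\rVert
\le\varepsilon\,Q^{\pi_n}(X)_t+o(1)
\]
uniformly in $t\in\co{s_j}{s_{j+1}}$, where $o(1)$ accounts for $\pi_n(s_j)$.
Now $R^n_{s_j}$ converges, $[X,X]^{\pi_n}$ converges uniformly, and
$\varepsilon$ is arbitrary. So $(R^n)$ is uniformly Cauchy.

Write $X=M+A$. The Riemann sums against $A$ converge uniformly to
$\int Df(X_-)\dd A$. Therefore
$L^n_t=\sum_{I=\oc ru\in\pi_n}Df(X_r)\,\delta M_t(I)$ converges uniformly,
almost surely, to an adapted \cadlag{} process $L$, and $f(X)-L$ has finite
variation.

It remains to see that $L$ is a local martingale. There are stopping times
$\sigma_k\uparrow\infty$ such that $M^{\sigma_k}$ is a martingale,
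$Z_k=\sup_t\nm{M^{\sigma_k}_t}$ is integrable, and $\nm{Df(X_t)}\le k$ and
$\nm{L_t}\le k$ for $t<\sigma_k$. Fix $k$ and let
$\tau_n=\sigma_k\wedge\inf\{t:\nm{L^n_t}>k+1\}$. The stopped process
$(L^n)^{\tau_n}$ is a martingale dominated by $k+1+2kZ_k$. Almost surely,
$\tau_n=\sigma_k$ for large $n$. By dominated convergence, $L^{\sigma_k}$ is a
martingale.
\end{proof}

\section{Necessity of finite quadratic variation}

We now turn to the converse, first for a single process. In this section, $G$
is an arbitrary Banach space. We fix an adapted \cadlag{} process $X$ in $G$
such that $x^*X=\ip{x^*}X$ is a semimartingale for every $x^*\in G^*$. Then
$f(X)$ is a semimartingale for every $f\in\mathcal S(G)$.

\subsection{Preliminaries}

Consider the following conditions on $X$.
\begin{enumerate}
\item[(S$_r$)] The set of $f\in\mathcal C^r(G)$ for which $f(X)$ is a
semimartingale is not meagre.
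\item[(Q)] For some partitions with $|\pi_n|\to0$, the set of
$f\in\mathcal C^1(G)$ for which $(Q^{\pi_n}(f(X))_1)_n$ is bounded in
probability is not meagre.
\end{enumerate}

\begin{Lem}\label{ubp}
Under \textup{(S$_r$)}, the set
\[
\Bigl\{\int_0^1H\,\dd f(X)\Bigm| f\in\mathcal S(G),\ \nm f_r\le1,\
H\text{ predictable},\ |H|\le1\Bigr\}
\]
is bounded in probability. Under \textup{(Q)}, the same is true of
$\{[f(X)]_1\mid f\in\mathcal S(G),\ \nm f_1\le1\}$.
\end{Lem}

\begin{proof}
We use the Banach--Steinhaus theorem in the following form
\cite[Theorem~2.5]{Ru}: a family of continuous linear maps between topological
vector spaces is equicontinuous if the points with bounded orbit form a
non-meagre set.

For elementary $H$ with $|H|\le1$, the finite sum $\int_0^1H\,\dd f(X)$ defines
a continuous linear map $\mathcal C^r(G)\to L^0$. The orbit of $f$ under these
maps is bounded whenever $f(X)$ is a semimartingale. This proves the first
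assertion for elementary $H$. A general integral in the displayed set is a
limit in probability of elementary ones.

For the second assertion, apply the theorem to the maps
$f\mapsto(\delta f(X)_1(I))_{I\in\pi_n}$ from $\mathcal C^1(G)$ to
$L^0(\Omega;\ell^2)$, and let $n\to\infty$.
\end{proof}

\begin{Lem}\label{cut}
Let $K_1,\dots,K_m\subset G$ be disjoint compact sets. There are
$\chi_j\in\mathcal S(G)$ with disjoint supports such that $0\le\chi_j\le1$ and
$\chi_j=1$ on $K_j$.
\end{Lem}

\begin{proof}
The open sets $\{(x,y)\mid\ip{x^*}{x-y}\ne0\}$, $x^*\in G^*$, cover the compact
set $\bigcup_{i\ne j}K_i\times K_j$. A finite subcover gives a bounded linear
map $T\colon G\to\R^l$ such that the compact sets $T(K_j)$ are disjoint.
Compose $T$ with smooth cutoffs of these sets.
\end{proof}

\subsection{Main results of the section}

The following theorem is the key to all our necessity results for $C^1$ and
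$C^2$ functions. The sums in it resemble those defining the quadratic
variation of a cylindrical martingale in Veraar and Yaroslavtsev~\cite{VY},
except that the functional is chosen according to the position of the process.

\begin{Th}\label{key}
Suppose that $X$ satisfies \textup{(S$_2$)} or \textup{(Q)}. Then the random
variables
\begin{equation}\label{gamma}
\Gamma=\sum_{j=1}^m\int_0^11_{B_j}(X_s)\,\dd[x_j^*X]^{\mathrm c}_s
\end{equation}
are bounded in probability, where $m$ is arbitrary, $B_1,\dots,B_m$ are
disjoint Borel sets, and $\nm{x_j^*}\le1$.
\end{Th}

\begin{proof}
\emph{Step 1: Reduction to cutoffs.}
Fix $x_1^*,\dots,x_m^*$ and put $V=\sum_j[x_j^*X]^{\mathrm c}$. The measure
\[
B\mapsto\Ex\Bigl[(1+V_1)^{-1}\int_0^11_B(X_s)\,\dd V_s\Bigr]
\]
is finite and carried by a closed separable subspace, so it is inner regular.
Thus $\Gamma$ is a limit in probability of variables of the same form with
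compact $B_j$. By Lemma~\ref{cut}, it suffices to bound in probability the
variables
\[
\Gamma'=\sum_j\int_0^1\chi_j(X_s)^2\,\dd[x_j^*X]^{\mathrm c}_s ,
\]
where the $\chi_j\in\mathcal S(G)$ have disjoint supports and values in $[0,1]$.

\emph{Step 2: Oscillating functions.}
Keep $\chi_j$ and $x_j^*$ fixed. For $\beta\ge1$, let
\[
F_\beta=\beta^{-2}\sum_j\chi_je^{i\beta x_j^*},\qquad
h_\beta=-\sum_j\chi_je^{-i\beta x_j^*}.
\]
As $\beta\to\infty$, we have, uniformly on $G$,
\begin{equation}\label{osc}
\begin{gathered}
F_\beta=O(\beta^{-2}),\qquad
\beta DF_\beta=i\sum_j\chi_je^{i\beta x_j^*}x_j^*+O(\beta^{-1}),\\
D^2F_\beta=-\sum_j\chi_je^{i\beta x_j^*}\,x_j^*\otimes x_j^*+O(\beta^{-1}).
\end{gathered}
\end{equation}
At each point at most one $\chi_j$ is nonzero. So $|h_\beta|\le1$. For the same
reason, if $\beta$ is large, the real and imaginary parts of $F_\beta$ have
$\nm\cdot_2\le2$, and those of $\beta F_\beta$ have $\nm\cdot_1\le2$. Moreover,
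\begin{equation}\label{pos}
h_\beta D^2F_\beta=\sum_j\chi_j^2\,x_j^*\otimes x_j^*+O(\beta^{-1}).
\end{equation}
All these functions factor through a single linear map $T\colon G\to\R^l$,
which does not depend on $\beta$. The estimates \eqref{osc} and \eqref{pos}
also hold for the corresponding functions on $\R^l$.

\emph{Step 3: The case \textup{(S$_2$)}.}
Apply the classical It\^o formula to the semimartingale $Y=TX$, and split
\[
Z_\beta=\int_0^1h_\beta(X_{s-})\,\dd F_\beta(X_s)
\]
into three terms accordingly. The first is an integral against $Y$ whose
integrand is $O(\beta^{-1})$, so it tends to zero in probability. The
continuous second-order term tends to $\Gamma'/2$ by \eqref{pos}. The jump term
is bounded by
\[
C\sum_{s\le1}|\Delta Y_s|^2\wedge\beta^{-1}|\Delta Y_s|
\]
with $C$ independent of $\beta$. It tends to zero because
$\sum_s|\Delta Y_s|^2<\infty$. Therefore $\operatorname{Re}Z_\beta\to\Gamma'/2$
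in probability.

Let $\mathcal B$ be the first set in Lemma~\ref{ubp}, with $r=2$. By Step~2,
$\operatorname{Re}Z_\beta\in2\mathcal B+2\mathcal B$ for large $\beta$. Hence
every $\Gamma'/2$ belongs to the closure of this one bounded set.

\emph{Step 4: The case \textup{(Q)}.}
Write $\beta F_\beta=f_\beta+ig_\beta$. By \eqref{osc},
$[f_\beta(X)]^{\mathrm c}_1+[g_\beta(X)]^{\mathrm c}_1\to\Gamma'$. Since
$\nm{f_\beta}_1,\nm{g_\beta}_1\le2$ for large $\beta$, the second part of
Lemma~\ref{ubp} gives the assertion.
\end{proof}

\begin{Cor}\label{field}
Let $v\colon G\to G$ be a Borel map with separable range, and let $\Lambda$ be
a $\sigma$-finite random measure on $[0,1]$. Suppose that, for each
$x^*\in G^*$, almost surely
\begin{equation}\label{dom}
\dd[x^*X]^{\mathrm c}_s\ge\ip{x^*}{v(X_s)}^2\Lambda(\dd s).
\end{equation}
If $X$ satisfies \textup{(S$_2$)} or \textup{(Q)}, then
$\int_0^1\nm{v(X_s)}^2\Lambda(\dd s)<\infty$ almost surely.
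\end{Cor}

\begin{proof}
Choose $(x_j^*)$ in the unit ball of $G^*$ with
$\nm{v(x)}=\sup_j|\ip{x_j^*}{v(x)}|$ for all $x$. Given $m$, let $B_j$ be the
set of $x$ for which $j$ is the least index attaining
$\max_{i\le m}|\ip{x_i^*}{v(x)}|$. The corresponding variable \eqref{gamma}
dominates $\int\max_{j\le m}\ip{x_j^*}{v(X_s)}^2\Lambda(\dd s)$. These
integrals increase with $m$ and are bounded in probability, so their limit is
finite almost surely.
\end{proof}

\begin{Exm}
Let $2<p<\infty$ and $(a_k)\in\ell^p\setminus\ell^2$. Let $M$ be the continuous
Gaussian martingale in $\ell^p$ whose $k$th coordinate moves only during
$[1-2^{1-k},1-2^{-k}]$, as a Brownian motion of total variance $a_k^2$. Put
$v(x)=e_k$ if $x_k$ is the last nonzero coordinate of $x$, and $v(x)=0$ if
there is none. Then \eqref{dom} holds with $\Lambda$ the sum of the brackets of
the coordinates, and $\int\nm{v(M)}^2\dd\Lambda=\sum a_k^2=\infty$. So $f(M)$
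is not a semimartingale for generic $f\in\mathcal C^2(\ell^p)$.
\end{Exm}

The formulae of \cite{H1,H2} allow $f$ to depend on an additional path of
finite variation. With this freedom, the direction of motion need no longer be
a function of the position.

\begin{Th}\label{indiv}
Let $E$ be a separable Banach space and $W$ a $d$-dimensional Brownian motion.
Let $M$ be a continuous $E$-valued local martingale such that
$x^*M=\sum_{i\le d}\int_0^\cdot\ip{x^*}{\phi^i_s}\dd W^i_s$ for every
$x^*\in E^*$, where the $\phi^i$ are predictable and $E$-valued.
\begin{enumerate}
\item There is an adapted increasing \cadlag{} process $A$ with values in
$[0,1]$ with the following property. If $f(A,M)$ is a semimartingale for a
non-meagre set of $f\in\mathcal C^2(\R\times E)$, then
\begin{equation}\label{L2}
\sum_{i\le d}\int_0^1\nm{\phi^i_s}^2\dd s<\infty\quad\text{almost surely}.
\end{equation}
\item Conversely, suppose that \eqref{L2} holds and that $E$ has the bounded
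approximation property. Then $f(A,M)$ is a semimartingale for every
$f\in C^2(\R\times E,\R)$ and every real adapted \cadlag{} process $A$ of
finite variation.
\end{enumerate}
\end{Th}

\begin{proof}
(i) The predictable $\sigma$-field on $\oc01\times\Omega$ is generated by the
sets $\oc s1\times U$ with $U\in\mathcal F_s$. Since $E$ is separable, all
$\phi^i$ are measurable with respect to the $\sigma$-field generated by
countably many such sets $P_k=\oc{s_k}1\times U_k$, $k\ge1$. Define
\[
A_t=\sum_{k\ge1}3^{-k}1_{U_k}1_{\{t\ge s_k\}}.
\]
Then $A_-=\sum_k3^{-k}1_{P_k}$ generates the same $\sigma$-field as the $P_k$.
Hence $\phi^i_t=\Phi^i(A_{t-})$ for $t>0$, with Borel maps
$\Phi^i\colon\R\to E$. Also $A_{t-}=A_t$ except at countably many times. Apply
Corollary~\ref{field} to $X=(A,M)$, with $v(a,x)=(0,\Phi^i(a))$ and Lebesgue
measure $\Lambda$.

(ii) Choose uniformly bounded finite rank operators $T_n$ converging strongly
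to the identity, and put $M^n=T_nM$. Almost surely $M^n\to M$ uniformly, and
the paths of all $M^n$ lie in one compact set. The classical formula expresses
$f(A_t,M^n_t)-f(A_0,0)$ as
\begin{multline*}
\sum_i\int_0^tD_xf(A_{s-},M_s^n)T_n\phi^i_s\,\dd W^i_s
+\frac12\sum_i\int_0^tD_x^2f(A_{s-},M_s^n)(T_n\phi_s^i,T_n\phi_s^i)\,\dd s\\
+\int_0^tD_af(A_{s-},M_s^n)\,\dd A^{\mathrm c}_s
+\sum_{0<s\le t}\{f(A_s,M^n_s)-f(A_{s-},M^n_s)\}.
\end{multline*}
By \eqref{L2} and dominated convergence, the stochastic integrands converge in
$L^2[0,1]$ almost surely, and the other terms converge pathwise. The limiting
identity is a semimartingale decomposition of $f(A,M)$.
\end{proof}

\section{Characterization of 2-convex spaces}

In this section, we combine the results of Sections~3 and~4. By a
\emph{Brownian martingale} we mean a bounded continuous martingale for the
filtration of a single real Brownian motion $W$.

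\begin{Th}\label{main}
For a Banach space $E$, the following conditions are equivalent.
\begin{enumerate}
\item $E$ is $2$-convex.
\item For every $E$-valued semimartingale $X$, each sequence of partitions with
mesh tending to zero has a subsequence along which almost every path of $X$
has tensor quadratic variation and finite $2$-variation.
\item $f(X)$ is a semimartingale for every $E$-valued semimartingale $X$, every
Banach space $F$, and every $f\in C^2(E,F)$.
\item $f(M)$ is a semimartingale for every $E$-valued Brownian martingale $M$
and every $f\in\mathcal C^2(E)$.
\item For every $E$-valued Brownian martingale $M$, there are partitions with
mesh tending to zero along which, for each $f\in\mathcal C^1(E)$, the path
$f(M)$ almost surely has quadratic variation.
\item Every real function on $E$ with Lipschitz derivative is delta-convex.
\end{enumerate}
If $E$ is not $2$-convex, there is a Brownian martingale that satisfies
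neither \textup{(S$_2$)} nor \textup{(Q)}, and a generic $f\in\mathcal C^2(E)$
is delta-convex on no ball centred at the origin.
\end{Th}

Before the proof, we describe a construction that is also used in Section~6.
Let $J_k=[t_{k-1},t_k]$ with $t_k=1-2^{-k}$, and put
\[
\varepsilon_k=\operatorname{sgn}(W_{t_k}-W_{t_{k-1}}),\qquad
m^k_t=\Ex[\varepsilon_k\mid\mathcal F_t].
\]
The continuous martingale $m^k$ stays in $[-1,1]$ and moves from $0$ to
$\varepsilon_k$ during $J_k$. The $m^k$ are independent, and they have the same
law up to a linear change of time.

Suppose that we are given finite dyadic martingales $N^1,N^2,\dots$, called
\emph{blocks}, which start at $0$ and satisfy $\sum_l\sup\nm{N^l}<\infty$. Run
them one after another on consecutive groups of the signs $\varepsilon_k$,
adding each block to the terminal value of the preceding ones. This gives an
infinite dyadic martingale $N_k=\sum_{j\le k}\varepsilon_ju_j$. Set
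\begin{equation}\label{emb}
M_t=\sum_ku_km^k_t .
\end{equation}
During $J_k$, the process moves on the segment between $N_{k-1}-u_k$ and
$N_{k-1}+u_k$. By convexity, the $l$th block contributes to $M$ a continuous
martingale bounded by $\sup\nm{N^l}$. Hence $M$ is a Brownian martingale.

\begin{proof}[Proof of Theorem~\ref{main}]
Theorems~\ref{qv} and~\ref{stab} show that (i) implies (ii) and (iii). Clearly
(iii) implies (iv), and (ii) implies (v) by Theorem~\ref{hirai}. If \eqref{2c}
holds and $Df$ is $L$-Lipschitz, then $f(x+y)+f(x-y)-2f(x)\ge-L\nm y^2$. So
$f+\frac L{2c}\nm\cdot^2$ is convex, and (i) implies (vi). By Baire's theorem,
it remains only to prove the last sentence of the statement. Assume that $E$
is not $2$-convex.

\emph{Step 1: The martingale.}
By Proposition~\ref{app} and scaling, there are blocks $N^l$ bounded by
$2^{-l}$ whose squared increments sum to at least $1$ with probability at
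least $1/8$. Define $M$ by \eqref{emb}. The blocks are independent, so
$\sum_k\nm{u_k}^2=\infty$ almost surely by the Borel--Cantelli lemma. Put
\[
\Lambda(\dd s)=\sum_k\nm{u_k}^2\,\dd[m^k]_s .
\]
The variables $\theta_k=[m^k]_1$ are independent and identically distributed
with mean $1$. They are also independent of the signs, since reflecting the
increments of $W$ on $J_k$ reverses $\varepsilon_k$ and preserves $\theta_k$.
There is $\kappa>0$ with $\Ex e^{-a\theta_1}\le e^{-\kappa a}$ for $0\le a\le1$.
Conditioning on the signs gives
$\Ex e^{-\Lambda([0,1])}\le\Ex\exp(-\kappa\sum_k\nm{u_k}^2)=0$. Thus
$\Lambda([0,1])=\infty$ almost surely.

\emph{Step 2: The position determines the direction.}
The pairs $(N_{k-1},u_k)$ with $u_k\ne0$ take countably many values. So the
nondegenerate segments on which $M$ moves lie on countably many lines. The set
$P$ of points belonging to two different such lines is countable. Choose a unit
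direction vector for each line, and let $v(x)$ be that vector if $x$ lies on
the line and $x\notin P$. Put $v=0$ elsewhere. Then $v$ is Borel with countable
range. If $s\in J_k$, $u_k\ne0$, and $M_s\notin P$, we have
$v(M_s)=\pm u_k/\nm{u_k}$. Since
\[
\dd[x^*M]=\sum_k\ip{x^*}{u_k}^2\dd[m^k],
\]
condition \eqref{dom} holds. By the occupation formula, $\dd[m^k]$ does not
charge the times at which $m^k$ lies in a given countable set. Therefore
$\Lambda$ does not charge $\{s\mid M_s\in P\}$, and
\[
\int_0^1\nm{v(M_s)}^2\Lambda(\dd s)=\Lambda([0,1])=\infty .
\]
By Corollary~\ref{field}, $M$ satisfies neither (S$_2$) nor (Q). The same
argument applies to $M/n$ for each integer $n\ge1$.

\emph{Step 3: Delta-convexity.}
Suppose that $f\in\mathcal C^2(E)$ equals $g-h$ near $0$, with $g$ and $h$
continuous and convex. For large $n$, the processes $g(M/n)$ and $h(M/n)$ are
bounded continuous submartingales, so $f(M/n)$ is a semimartingale. By Step~2,
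all such $f$ lie in a countable union of meagre sets.
\end{proof}

\begin{Cor}
\begin{enumerate}
\item A space of type $2$, in particular a $2$-uniformly smooth space,
satisfies the conditions of Theorem~\ref{main} if and only if it is isomorphic
to a Hilbert space.
\item The class of $E$-valued semimartingales is invariant under all $C^2$
diffeomorphisms of $E$ if and only if $E$ is $2$-convex.
\end{enumerate}
\end{Cor}

\begin{proof}
(i) Iterating \eqref{2c} shows that a $2$-convex space has cotype $2$. A space
of type $2$ and cotype $2$ is isomorphic to a Hilbert space by Kwapie\'n's
theorem~\cite{Kw}. The converse is the parallelogram law.

(ii) For $f\in\mathcal C^2(E)$ and a sufficiently small $e\ne0$, the map
$x\mapsto x+f(x)e$ is a $C^2$ diffeomorphism. It sends a martingale $M$ to a
semimartingale only if $f(M)$ is one. Now use conditions (iii) and (iv) of
Theorem~\ref{main}.
\end{proof}

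\section{Functions of higher smoothness}

The functions in Theorem~\ref{key} oscillate at an uncontrolled frequency, so
that argument is confined to $C^2$. In this section, we control the frequency
by letting the martingale record its past in a nearly Euclidean subspace.

\begin{Th}\label{smooth}
If $E$ is not superreflexive, there is an $E$-valued Brownian martingale $M$
such that, for every $2\le r<4$, the process $f(M)$ is not a semimartingale for
generic $f\in\mathcal C^r(E)$.
\end{Th}

\begin{proof}
By James~\cite{Ja}, $E$ has the finite tree property. That is, there is
$\gamma>0$ such that the unit ball contains dyadic martingales of every finite
length which start at $0$ and satisfy $\nm{u_k}\ge\gamma$ everywhere.

\emph{Step 1: The blocks.}
We construct the $l$th block recursively. Put $\rho=2^{-l}$ and $n=2^{l^2}$, and
take such a martingale of length $n$. Let $V$ be the finite-dimensional span of
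the values of its $u_k$ and of the earlier blocks. Intersecting the kernels of
finitely many functionals that norm $V$ up to a factor $2$, we get a subspace
$Z$ of finite codimension with
\[
\nm x\le2\nm{x+z},\qquad\nm z\le3\nm{x+z},\qquad x\in V,\ z\in Z.
\]
By Dvoretzky's theorem, there are $e_1,\dots,e_n\in Z$ with
$|a|_2\le\nm{\sum a_ie_i}\le2|a|_2$ for all $a\in\R^n$. The Hahn--Banach theorem
gives $y_i^*\in E^*$ that vanish on $V$ and satisfy
$\ip{y_i^*}{e_j}=\delta_{ij}$ and $\nm{y_i^*}\le3$. Let the $l$th block have the
increments
\[
\varepsilon_k\,\rho\,(u_k+n^{-1/2}e_k),\qquad1\le k\le n.
\]
It is bounded by $3\rho$. Define $M$ from these blocks by \eqref{emb}.

\emph{Step 2: Cutoffs.}
Fix $l$, and number the steps, signs, and martingales $m^k$ of this block from
$1$ to $n$. Let $y(x)=\rho^{-1}\sqrt n\,(\ip{y_i^*}x)_{i\le n}$. During the
$k$th step,
\[
y(M_t)=(\varepsilon_1,\dots,\varepsilon_{k-1},m^k_t,0,\dots,0).
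\]
Call the possible vectors $w=(\varepsilon_1,\dots,\varepsilon_{k-1},0,\dots,0)$,
$1\le k\le n$, the \emph{nodes}. Distinct nodes are at distance at least $1$ in
$\ell^\infty_n$.

Let $p=2\lceil\log n\rceil$, so that $|z|_\infty\le|z|_p\le2|z|_\infty$ on
$\R^n$. Fix a smooth function $\vartheta$ with $\vartheta(s)=1$ for $s\le1/2$
and $\vartheta(s)=0$ for $s\ge1$. Set
\[
\chi_w(x)=\vartheta\bigl(|3(y(x)-w)|_p^p\bigr),\qquad\beta=p\sqrt n/\rho .
\]
Since $p$ is even, $\chi_w\in\mathcal S(E)$. The supports are disjoint, because
$|y(x)-w|_\infty\le1/3$ on the support of $\chi_w$. By H\"older's inequality,
the $j$th derivative of $|z|_p^p$ has norm at most $p^j$ on the unit ball of
$\ell^p_n$. The chain rule gives $\nm{D^j\chi_w}\le C\beta^j$ for $j\le4$, with
$C$ independent of $l$ and $w$.

\emph{Step 3: The test function.}
A node $w$ determines $k$ and the value $u(w)$ of $u_k$. Choose a functional
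$x_w^*$ of norm one with $\ip{x^*_w}{u(w)}\ge\gamma$, and put
\[
F=\beta^{-r}\sum_w\chi_we^{i\beta x_w^*}.
\]
Then $\nm{D^jF}\le C\beta^{j-r}$ for $j\le4$. Interpolating between consecutive
derivatives, we see that $\nm{\operatorname{Re}F}_r$ and
$\nm{\operatorname{Im}F}_r$ are bounded independently of $l$.

Let $\sigma_k$ be the first time at which $|m^k|=1/6$, and let $w$ be the node
at which the $k$th step starts. From the start of this step until $\sigma_k$,
we have $\chi_w(M)=1$, and hence $F(M)=\beta^{-r}e^{i\beta x_w^*M}$. On the same
interval, $\dd(x_w^*M)=a_k\,\dd m^k$, where
$a_k\ge\rho(\gamma-2n^{-1/2})\ge\rho\gamma/2$ for large $l$. Let
$H=-e^{-i\beta x_w^*M}$ on these $n$ intervals, taken open on the left, and
$H=0$ elsewhere. By It\^o's formula, on the $k$th interval
\[
H\,\dd F(M)=-i\beta^{1-r}a_k\,\dd m^k+\tfrac12\beta^{2-r}a_k^2\,\dd[m^k].
\]
The first term is purely imaginary. Therefore
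\[
\operatorname{Re}\int_0^1H\,\dd F(M)
\ge\frac{\gamma^2}8\,\rho^r\,n^{2-r/2}\,p^{2-r}\cdot
\frac1n\sum_{k\le n}[m^k]_{\sigma_k}.
\]
As $l\to\infty$, the average tends to $1/36$ in probability by the law of large
numbers. The factor in front tends to infinity, because $r<4$, $\rho=2^{-l}$,
and $n=2^{l^2}$. By Lemma~\ref{ubp}, $M$ does not satisfy (S$_r$).
\end{proof}

\begin{Rem}
As in Step~3 of the proof of Theorem~\ref{main}, it follows that $E$ is
superreflexive whenever every real $C^3$ function on $E$ is locally
delta-convex. This may be compared with Cepedello Boiso's characterization of
superreflexivity by delta-convex approximation of Lipschitz
functions~\cite{Ce}. We do not know whether Theorem~\ref{smooth} extends to
$r\ge4$. Nor do we know an exact criterion like Theorem~\ref{indiv} for
infinite-dimensional noise.
\end{Rem}

\appendix
\section{Remarks on uniform convexity}

The following is a version of Pisier's renorming theorem~\cite{Pi} for bounded
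martingales. We include the standard extremal-function argument; compare
\cite[Section~2]{KKV}.

\begin{Prop}\label{app}
If $E$ is not $2$-convex, then for every $K>0$ there is a finite dyadic
martingale in the unit ball of $E$, starting at $0$, such that
$\Pb(\sum_k\nm{u_k}^2\ge K)\ge1/8$.
\end{Prop}

\begin{proof}
Let $B$ be the closed unit ball. For $x\in B$, let $U(x)$ be the supremum of
$\Ex\sum_k\nm{u_k}^2$ over the finite dyadic martingales in $B$ that start at
$x$. We claim that $U$ is unbounded.

Suppose not. Prefixing one step to two martingales shows that
\[
U(x)\ge\nm y^2+\tfrac12\bigl(U(x+y)+U(x-y)\bigr),\qquad x\pm y\in B.
\]
So $\varphi=U(0)-U$ is bounded and even, vanishes at $0$, and satisfies
\[
\varphi(x+y)+\varphi(x-y)\ge2\varphi(x)+2\nm y^2 .
\]
In particular, $\varphi(y)\ge\nm y^2$. Being bounded and midpoint convex,
$\varphi$ is convex and $L$-Lipschitz on $\frac34B$ for some $L\ge1$. Thus
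$D=\{\varphi\le1/4\}\subset\frac12B$ is the unit ball of an equivalent norm.

Let $x,x'\in D$, $z=(x+x')/2$, and $t=\nm{x-x'}^2/(2L)\le1/2$. Then
$(1+t)z\in\frac34B$ and
\[
\varphi((1+t)z)\le\varphi(z)+\frac{Lt}2
\le\frac14-\frac{\nm{x-x'}^2}4+\frac{Lt}2=\frac14 .
\]
The new norm of $z$ is therefore at most $1/(1+t)$. Hence its modulus of
convexity has power type $2$, contrary to the assumption. This proves the claim.

Now take a finite dyadic martingale in $B$ with $\Ex\sum\nm{u_k}^2\ge8K$. Among
its finitely many histories, choose one that maximizes the conditional
expectation of the remaining sum. Call this maximum $K'$, so that $K'\ge8K$,
and restart the martingale from that history. For the restarted martingale,
$S=\sum\nm{u_k}^2$ has mean $K'$. Since $u_k$ is predictable, maximality gives
\[
\Ex S^2\le2\,\Ex\sum_k\nm{u_k}^2\sum_{j\ge k}\nm{u_j}^2\le2K'^2 .
\]
The Paley--Zygmund inequality yields $\Pb(S\ge K'/2)\ge1/8$. Subtracting the
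starting point and dividing by $2$ gives the required martingale.
\end{proof}

\end{document}
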